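\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\pl}{\mathfrak{l}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\nr}{\mathrm{nr}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Not}[Lem]{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Large Tate-Shafarevich groups]{Large $p$-torsion in Tate-Shafarevich groups of elliptic curves: a short proof}
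\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11G05; Secondary 11R34}
\keywords{Tate-Shafarevich group, elliptic curve, totally ramified extension}

\begin{abstract}
Kloosterman proved that the $p$-torsion of the Tate-Shafarevich group is unbounded for elliptic curves over number fields whose degree is bounded in terms of $p$. We give a short proof, valid for every prime $p$, in which the curve is any fixed elliptic curve over $\Q$ and the fields have degree $p$. The Mordell-Weil group is controlled by reducing the trace of a point modulo a totally ramified prime. No sieve, duality theorem, class field theory or period-index obstruction is needed.
\end{abstract}

\maketitle

\section{Introduction}
All notation is explained in Section~\ref{Selm}.

Kloosterman \cite[Theorem 1.1]{Kl} showed that there is a function $g$ with the following property: given a prime $p$ and a positive integer $k$, one has $\dim_{\F_p}\sha(E/K)[p]>k$ for infinitely many pairs consisting of a number field $K$ with $[K:\Q]\leq g(p)$ and an elliptic curve $E/K$. His argument gives $g(p)=O(p^4)$. We prove his theorem with $g(p)=p$, in the following form.

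\begin{Thm}\label{MainThm}
Let $p$ be a prime number, $E/\Q$ an elliptic curve and $k\in\Z_{>0}$. There is a finite set $\mathcal{R}$ of prime numbers such that
\[ \dim_{\F_p}\sha(E/K)[p]>k \]
for every number field $K$ of degree $p$ in which all primes of $\mathcal{R}$ are totally ramified. There are infinitely many such fields $K$.
\end{Thm}

Restriction of scalars turns this into a statement over $\Q$.

\begin{Cor}\label{MainCor}
Given $p$ and $k$, the inequality $\dim_{\F_p}\sha(A/\Q)[p]>k$ holds for infinitely many isomorphism classes of abelian varieties $A/\Q$ of dimension $p$.
\end{Cor}

These statements are known, and our contribution is the proof. Extensions of degree $p$ were first used by Clark \cite{Cl}, over a base field containing the $p$-torsion of $E$. Clark and Sharif \cite[Theorem 3]{CS} removed that hypothesis and so obtained $g(p)=p$. Creutz \cite{Cr} extended their result to a class of abelian varieties, and the formulation in terms of totally ramified primes is his. Matsuno \cite{Ma} fixes a cyclic field of degree $p$ and varies the curve. Ouyang and Xie \cite{OX} treat arbitrary abelian varieties in cyclic extensions. (Their proof is not included in the comparison below.)

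The difficulty is to show that a large Selmer group is not accounted for by rational points. In \cite{Kl} the rank is bounded by descent along a second isogeny, and suitable curves are found on $X(p)$ by means of a sieve and Hilbert's irreducibility theorem. In \cite{Cl}, \cite{CS} and \cite{Cr} one takes torsors over the base field and makes them locally trivial by a ramified extension of degree $p$, an idea that Clark attributes to Stein. That they remain globally non-trivial is deduced from O'Neil's period-index obstruction. This requires theta groups, the relation of the obstruction to the Hilbert symbol or the Tate pairing, and class field theory or local and global duality.

We keep the outline of these three papers, but replace the obstruction by one observation. If $[K:\Q]=p$ and $\pl$ is a totally ramified prime of $K$ of good reduction, then for $P\in E(K)$ the point $pP$ is congruent modulo $\pl$ to the trace of $P$. The trace lies in $E(\Q)$, a group that does not depend on $K$. Hence one can choose a prime number $\ell$ in advance so that, if it is totally ramified in $K$, then \emph{every} point of $E(K)$ is divisible by $p$ in $E(K_\pl)$, whatever the rank of $E(K)$ may be (Proposition~\ref{PropTrace}). A Selmer class that is non-zero at $\pl$ then has non-zero image in $\sha(E/K)$.

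\begin{Rem}
The ingredients have precedents. The congruence for the trace is used by Siksek \cite[Section 2]{Sik} to study integral points. Primes at which the points over the base field become divisible occur in \cite{CS}, as does corestriction from a torsion field. Lemma~\ref{LemLocal} goes back to Lang and Tate \cite{LT}, and Lemma~\ref{LemClasses} is an easy case of the approximation theorem in \cite[Section 3]{Cr}; we prove both directly. What appears to be new is the use of Proposition~\ref{PropTrace} to detect elements of $\sha$.
\end{Rem}

Section~\ref{Selm} contains the proposition and the two lemmas. In Section~\ref{Ram} we combine them to prove Theorem~\ref{MainThm} and Corollary~\ref{MainCor}.

\section{Selmer groups}\label{Selm}

Fix a prime number $p$ and an elliptic curve $E/\Q$. For a field $L\supset\Q$, with absolute Galois group $G_L$, there is the Kummer sequence
\[ 0\ra E(L)/pE(L)\stackrel{\delta}{\longrightarrow} H^1(L,E[p])\ra H^1(L,E)[p]\ra 0, \]
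which is compatible with restriction to larger fields.

\begin{Def}
For a number field $K$ put
\[ \sha(E/K):=\ker\Big(H^1(K,E)\ra\prod_w H^1(K_w,E)\Big), \]
where $w$ runs over all places of $K$. The Selmer group $S^p(E/K)$ is the inverse image of $\sha(E/K)[p]$ in $H^1(K,E[p])$.
\end{Def}

The restriction of a class $\xi$ to the completion at a place $v$ is written $\xi_v$. A class is \emph{unramified} at a prime if its restriction to the inertia group is zero.

\begin{Not}
Let $\mathcal{S}$ consist of $\infty$, $p$ and the primes of bad reduction of $E$. Let $M$ be the field generated by $\mu_p$ and the coordinates of all points $Q\in E(\overline{\Q})$ with $p^2Q\in E(\Q)$. It is Galois over $\Q$, and of finite degree because $E(\Q)/p^2E(\Q)$ is finite by the weak Mordell-Weil theorem \cite[VIII.1.1]{Sil}. So the set $\mathcal{P}$ of primes $\ell\notin\mathcal{S}$ that split completely in $M$ is infinite. For $\ell\in\mathcal{P}$ we have $M\subset\Q_\ell$, that is,
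\begin{equation}\label{split}
\mu_p\subset\Q_\ell,\qquad E[p^2]\subset E(\Q_\ell),\qquad E(\Q)\subset p^2E(\Q_\ell).
\end{equation}
In particular $H^1(L,E[p])=\Hom(G_L,E[p])$ for every extension $L$ of $\Q_\ell$.
\end{Not}

Besides Kummer theory and weak approximation we use two standard facts.
\begin{itemize}
\item[(A)] Let $q\notin\mathcal{S}$ be a prime and $L/\Q_q$ a finite extension. Reduction is a Galois equivariant homomorphism on $E(\overline{L})$, it is injective on $E[p^\infty]$, and its kernel on $E(L)$ is $p$-divisible \cite[IV.2.3, VII.2.1, VII.2.2, VII.3.1]{Sil}. Consequently inertia acts trivially on $E[p^\infty]$, and $E(L)[p^\infty]$ is finite.
\item[(B)] For $\eta\in H^1(M,E[p])$ and a place $v$ of $\Q$, the double coset formula for corestriction \cite[Chapter I, \S5]{NSW} gives
\[ (\cores_{M/\Q}\eta)_v=\sum_{w\mid v}\cores_{M_w/\Q_v}\eta_w. \]
\end{itemize}

\begin{Prop}\label{PropTrace}
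Let $K$ be a number field of degree $p$. Suppose that $\ell\in\mathcal{P}$ is totally ramified in $K$, and let $\pl$ be the prime above it. Then $E(K)\subset pE(K_\pl)$.
\end{Prop}

\begin{proof}
Let $P\in E(K)$. View $K_\pl$ inside $\overline{\Q}_\ell$, and let $\sigma_1,\dots,\sigma_p$ be its $\Q_\ell$-embeddings in $\overline{\Q}_\ell$. Since $K_\pl=K\otimes\Q_\ell$, they restrict to the $p$ embeddings of $K$. Hence $T:=\sum_i\sigma_iP$ lies in $E(\Q)$, and so in $p^2E(\Q_\ell)$ by \eqref{split}.

The residue field of $K_\pl$ is $\F_\ell$, so each $\sigma_i$ induces the identity on it, and each $\sigma_iP$ has the same reduction as $P$. Thus $pP-T\in E(K_\pl)$ reduces to zero, and it lies in $p^2E(K_\pl)$ by (A). It follows that $pP=p^2Q$ for some $Q\in E(K_\pl)$. Using \eqref{split} again we find
\[ P-pQ\in E[p]=pE[p^2]\subset pE(\Q_\ell). \qedhere \]
\end{proof}

The next lemma will give the Selmer conditions outside $\mathcal{S}$.

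\begin{Lem}\label{LemLocal}
Let $q\notin\mathcal{S}$ be a prime, $L/\Q_q$ a finite extension and $\xi\in H^1(\Q_q,E[p])$. If $\xi$ is unramified, or if $p$ divides the ramification index of $L/\Q_q$, then $\xi$ maps to zero in $H^1(L,E)$.
\end{Lem}

\begin{proof}
Let $c$ be a cocycle representing $\xi$. By (A), its restriction to the inertia group of $\Q_q$ is a homomorphism. We claim that it vanishes on the inertia group $I_L$ of $L$. This is clear if $\xi$ is unramified. For the other case, note that all units of the maximal unramified extensions $\Q_q^{\nr}$ and $L^{\nr}$ are $p$-th powers, by Hensel's lemma. So by Kummer theory the homomorphism factors through $\Gal(\Q_q^{\nr}(q^{1/p})/\Q_q^{\nr})$. In $L$ the element $q$ is a unit times a $p$-th power, hence $q^{1/p}\in L^{\nr}$. This proves the claim.

Therefore $c|_{G_L}$ is a cocycle on $G_L/I_L$, which is topologically generated by the Frobenius element $\phi$. The endomorphism $\phi-1$ of $E[p^\infty]\cong(\Q_p/\Z_p)^2$ has finite kernel by (A), so it is surjective. Choose $Q\in E[p^\infty]$ with $c(\phi)=\phi Q-Q$. A continuous cocycle on $G_L/I_L$ is determined by its value at $\phi$, so $c(\sigma)=\sigma Q-Q$ for all $\sigma\in G_L$.
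\end{proof}

It remains to supply global classes.

\begin{Lem}\label{LemClasses}
Let $\ell\in\mathcal{P}$, and let $\Sigma$ be a finite set of places of $\Q$ not containing $\ell$. There is a class $\xi\in H^1(\Q,E[p])$ such that $\xi_v=0$ for all $v\in\Sigma$ and the homomorphism $\xi_\ell:G_{\Q_\ell}\ra E[p]$ is surjective.
\end{Lem}

\begin{proof}
Fix an isomorphism $E[p]\cong\mu_p^2$ of (trivial) $G_M$-modules. It identifies $H^1(L,E[p])$ with $(L^*/L^{*p})^2$ for every field $L\supset M$. Fix a place $\lambda$ of $M$ above $\ell$, so that $M_\lambda=\Q_\ell$. By \eqref{split} we have $\ell\equiv1\bmod p$, so some $u\in\Z_\ell^*$ is not a $p$-th power. As $\ell$ and $u$ are independent in $\Q_\ell^*/\Q_\ell^{*p}$, the pair $(\ell,u)$ corresponds to a surjection $G_{\Q_\ell}\ra E[p]$.

The subgroup $M_w^{*p}$ is open in $M_w^*$ for every place $w$. By weak approximation there is therefore an $\eta\in(M^*/M^{*p})^2$ which equals $(\ell,u)$ at $\lambda$ and is trivial at all other places above $\Sigma\cup\{\ell\}$. By (B), the class $\xi=\cores_{M/\Q}\eta$ has the required properties.
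\end{proof}

\section{Totally ramified extensions}\label{Ram}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Choose distinct primes $\ell_0,\dots,\ell_k\in\mathcal{P}$. By Lemma~\ref{LemClasses} there are classes $\xi_0,\dots,\xi_k\in H^1(\Q,E[p])$ such that $\xi_i$ is surjective at $\ell_i$, and is zero at the places of $\mathcal{S}$ and at all $\ell_j$ with $j\neq i$. Let $\mathcal{R}$ consist of $\ell_0,\dots,\ell_k$ and all primes at which some $\xi_i$ is ramified. This set is finite, because each $\xi_i$ vanishes over some number field.

Let $K$ be a field of degree $p$ in which all primes of $\mathcal{R}$ are totally ramified. Let $w$ be a place of $K$, lying above the place $v$ of $\Q$. If $v\in\mathcal{S}$, then $(\xi_i)_v=0$. If $v\notin\mathcal{S}$, then $\xi_i$ is unramified at $v$ or $K_w/\Q_v$ has ramification index $p$, so Lemma~\ref{LemLocal} applies. In all cases $\xi_i$ maps to zero in $H^1(K_w,E)$. Hence $\xi_i|_K\in S^p(E/K)$.

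We show that the images of these $k+1$ classes in $\sha(E/K)[p]$ are linearly independent. A relation between the images means that
\[ a_0\,\xi_0|_K+\dots+a_k\,\xi_k|_K=\delta(P) \]
with $a_i\in\F_p$ and $P\in E(K)$. Fix $j$, and restrict this equation to $K_\pl$, where $\pl$ is the prime above $\ell_j$. The right hand side becomes zero by Proposition~\ref{PropTrace}, and the terms with $i\neq j$ become zero by construction. So the kernel of the homomorphism $a_j(\xi_j)_{\ell_j}:G_{\Q_{\ell_j}}\ra E[p]$ contains $G_{K_\pl}$, a subgroup of index $p$. If $a_j$ were non-zero, this homomorphism would be surjective and its kernel would have index $p^2$. Hence $a_j=0$ for all $j$, and $\dim_{\F_p}\sha(E/K)[p]\geq k+1$.

Finally, let $m$ be any squarefree positive integer divisible by all primes of $\mathcal{R}$. The polynomial $X^p-m$ is Eisenstein at each prime dividing $m$, so $\Q(m^{1/p})$ has degree $p$ and is totally ramified at these primes. Since only finitely many primes ramify in a given number field, this gives infinitely many non-isomorphic fields $K$.
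\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
For $K$ as in Theorem~\ref{MainThm}, the Weil restriction $A=\Res_{K/\Q}E$ is an abelian variety of dimension $p$. Shapiro's lemma, applied globally and at each place, gives $\sha(A/\Q)\cong\sha(E/K)$ (see \cite[proof of Theorem 1]{Mi}). The $p$-torsion of this group is finite \cite[X.4.2]{Sil}, and by Theorem~\ref{MainThm} its dimension is unbounded as $K$ varies. So the dimension exceeds $k$ for infinitely many non-isomorphic $A$.
\end{proof}

\begin{Rem}
These abelian varieties contain $E$, so Corollary~\ref{MainCor} omits the simplicity condition of \cite[Corollary 1.2]{Kl}. For absolutely simple abelian varieties over $\Q$ with arbitrarily large $\sha[p]$, see Flynn and Shnidman \cite{FS}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Cl} P.~L. Clark, \emph{The period-index problem in WC-groups I: elliptic curves}, J. Number Theory \textbf{114} (2005), 193--208.

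\bibitem{CS} P.~L. Clark and S.~Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory \textbf{4} (2010), 151--174.

\bibitem{Cr} B.~Creutz, \emph{Potential Sha for abelian varieties}, J. Number Theory \textbf{131} (2011), 2162--2174; arXiv:1010.3349.

\bibitem{FS} E.~V. Flynn and A.~Shnidman, \emph{Arbitrarily large $p$-torsion in Tate-Shafarevich groups}, with an appendix by T.~Fisher, J. Inst. Math. Jussieu \textbf{24} (2025); arXiv:2209.08088.

\bibitem{Kl} R.~Kloosterman, \emph{The $p$-part of Tate-Shafarevich groups of elliptic curves can be arbitrarily large}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 787--800. Statement numbers refer to the arXiv version.

\bibitem{LT} S.~Lang and J.~Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. \textbf{80} (1958), 659--684.

\bibitem{Ma} K.~Matsuno, \emph{Elliptic curves with large Tate-Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009), 449--461.

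\bibitem{Mi} J.~S. Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem{OX} Y.~Ouyang and J.~Xie, \emph{The growth of Tate-Shafarevich groups in cyclic extensions}, Compos. Math. \textbf{158} (2022).

\bibitem{Sik} S.~Siksek, \emph{Integral points on punctured abelian varieties}, arXiv:2105.00570.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\end{thebibliography}

\end{document}
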